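\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\ud}{\mathrm{d}}
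\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\nl}{O(\mu^{-\infty})}

\begin{document}
\title{Schramm's principle for multiple SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single random curve with conformal invariance and the domain Markov property is a Schramm--Loewner evolution (SLE). For several curves, the classification by commutation relations starts from a third axiom: each driving function is assumed to be a Brownian motion of constant speed plus a smooth drift. We derive this axiom from the other two. We consider $n\ge2$ Loewner curves in the chordal, radial or dipolar setting, and require only that their driving functions fluctuate in both directions faster than linearly. No semimartingale property, moment bound or continuity in the marked points is assumed. We prove that the $j$th curve is locally an $\SLE_{\kappa_j}$, that all $\kappa_j$ lie in one set $\{\kappa,16/\kappa\}$, and that the drifts come from one positive real-analytic solution of the Belavin--Polyakov--Zamolodchikov (BPZ) equations.

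In the chordal setting the converse also holds, and every such system of simple curves that is scale invariant is a mixture of multiple SLEs indexed by link patterns. The proof uses $n-1$ of the curves to steer the marked points exactly onto a prescribed configuration. This gives a H\"older estimate for the remaining curve, which improves itself until the driving function is seen to be a diffusion.
\end{abstract}

\tableofcontents

\section{Introduction}
Schramm's principle~\cite{Sch00} states that a Loewner curve between two boundary points is an SLE if it is conformally invariant and has the domain Markov property. The proof rests on the absence of conformal moduli: the driving function has independent and stationary increments, so it is a Brownian motion. With more marked points, the driving function is merely one coordinate of a continuous Markov process on a moduli space. If only one curve is grown, its diffusivity can depend arbitrarily on the moduli, and its driving function need not be a semimartingale.

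When several curves are grown, the Markov property also says that the order of exploration is irrelevant. Dub\'edat~\cite{Dub07} expressed this as a commutation relation and derived the BPZ equations from it; see also~\cite{BBK05,Gra07}. The solutions and the associated curves were studied in~\cite{FK15,KP16,PW19,KWW24}. Recently, Huang and Wu~\cite{HW26} and Chen, Huang and Wu~\cite{CHW26} determined the solution spaces for any number of points in the radial and chordal settings. Throughout this theory, the link between curves and equations uses a third axiom, usually called (MARG): each driving function solves a stochastic differential equation with constant diffusivity and smooth drift. Thus, for several curves, the step of Schramm's argument that produces Brownian motion has been a hypothesis.

To our knowledge, this hypothesis has been avoided only in special situations. Miller and Sheffield~\cite{MS16} characterized $\SLE_\kappa(\rho)$ with one force point, where scaling leaves no modulus. Wu~\cite{Wu20} used their result to classify pairs of disjoint simple curves joining the corners of a quadrilateral, assuming a reflection symmetry and a crossing estimate. The resampling characterization of~\cite{BPW21} allows any number of curves, but assumes that each curve is an SLE given the others.

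In this article, we deduce (MARG) from conformal invariance and the domain Markov property, for any number of curves and under a weak non-degeneracy condition.

\paragraph*{Local systems.}
Fix $n\ge2$ and let $\LX_n=\{\bx\in\R^n:x_1<\cdots<x_n\}$. A \emph{Loewner curve} is a curve in $\overline\HH$ whose mapping-out functions, parameterized by capacity, satisfy $\partial_tg_t=2/(g_t-W_t)$ with $W$ continuous. A \emph{local system} assigns to each $\bx\in\LX_n$, measurably, a law $\PP_{\bx}$ of Loewner curves $(\eta^1,\ldots,\eta^n)$ started from $x_1,\ldots,x_n$. As in~\cite[Appendix~A]{CHW26}, the law is specified for the curves stopped on leaving disjoint hulls $U_j$ that are neighborhoods of the $x_j$, consistently in the choice of these hulls. We omit them from the notation.

Each $\eta^j$ is parameterized by its own capacity and has driving function $W^j$. For $\bt=(t_1,\ldots,t_n)$, let $g_{\bt}$ be the mapping-out function of $\bigcup_j\eta^j[0,t_j]$, let $\bX_{\bt}\in\LX_n$ be the images of the tips, and let $\LF_{\bt}$ be the $\sigma$-field generated by these segments. A \emph{stopping point} is a random $\btau$ with $\{\btau\le\bt\}\in\LF_{\bt}$ for all $\bt$. We use three axioms.
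\begin{itemize}
\item[(TI)] \emph{Translation invariance.} Translating $\bx$ by a real number translates the curves in law.
\item[(DMP)] \emph{Domain Markov property.} Let $\btau$ be a stopping point at which each curve is still in the interior of its neighborhood. Given $\LF_{\btau}$, the images of the remaining curves under $g_{\btau}$ have law $\PP_{\bX_{\btau}}$.
\item[(ND)] \emph{Non-degeneracy.} Let $\sigma^j_r$ be the first time at which $|W^j_t-x_j|=r$. For each compact subset of $\LX_n$ there is $q>0$ such that, for every $\epsilon>0$ and all sufficiently small $r$,
\begin{equation}\label{eq:ND}
\PP_{\bx}\big[\sigma_r^j\le\epsilon r,\ W^j_{\sigma^j_r}=x_j\pm r\big]\ge q
\end{equation}
for all $\bx$ in that subset, all $j$ and both signs.
\end{itemize}
The first two axioms are weak conformal invariance and the domain Markov property of~\cite{CHW26}, written after uniformization. Adding scale invariance gives full conformal invariance. There is one difference: in (DMP), the decision to stop a curve may depend on the explored parts of the other curves, as it may for lattice interfaces. The two formulations are equivalent when $\PP_{\bx}$ is continuous in $\bx$, see Appendix~\ref{app:converse}.

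Axiom (ND) asks that $W^j$ can travel a distance $r$ in time $o(r)$, in either direction. It does not prescribe the Brownian time scale $r^2$, and it puts no upper bound on the fluctuations. It is much weaker than a box-crossing estimate. Indeed, suppose $\eta^j$ leaves the box $x_j+[-\vartheta r,r]\times[0,\vartheta r]$ through its right side, with $\vartheta$ a small constant. Then the capacity used is $O(r^2)$, and $W^j$ has reached $x_j+r$ while staying above $x_j-r$. Some condition of this kind is needed, because the deterministic multiple $\SLE_0$ systems~\cite{ABKM20} satisfy (TI) and (DMP).

\medbreak
Our results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:chordal} shows that the local systems satisfying the three axioms are exactly those given by positive solutions of the BPZ equations.
\item Corollary~\ref{cor:simple} lists all scale-invariant systems of simple curves.
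\item Theorem~\ref{thm:radial} derives the BPZ description in the radial and dipolar settings.
\item Corollary~\ref{cor:obs} shows that connection probabilities are ratios of BPZ solutions.
\end{itemize}

The idea of the proof is as follows. Modulo translations, $\LX_n$ has dimension $n-1$, which is the number of curves other than $\eta^j$. By (ND), growing one curve moves its own tip much faster than it moves the other marked points. We can therefore correct the coordinates one after another and reach a prescribed nearby configuration \emph{exactly}, without touching $\eta^j$. Meanwhile $\eta^j$ is only changed by a conformal map close to the identity. It follows that the approximate drift and diffusivity of $W^j$ at a small time scale are H\"older continuous in $\bx$, relative to their own size. The Markov property of $\eta^j$ then compares consecutive time scales, and the resulting bound improves itself until both quantities converge.

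That a multiparameter process can hit points is familiar from additive Brownian motion~\cite{Kho02}, and deducing regularity from a coupling is a classical method~\cite{LR86}. Here both are used before anything is known about the processes.

\subsection{Chordal setting}
Given $\kappa_1,\ldots,\kappa_n>0$, set $h_j=(6-\kappa_j)/(2\kappa_j)$ and, with $\K(z)=2/z$,
\begin{equation}\label{eq:D}
\LD_j=\frac{\kappa_j}{2}\partial_j^2+\sum_{\ell\ne j}\Big(\K(x_\ell-x_j)\partial_\ell+h_\ell\,\K'(x_\ell-x_j)\Big).
\end{equation}

\begin{theorem}\label{thm:chordal}
Fix $n\ge2$ and a local system satisfying \textup{(TI)}, \textup{(DMP)} and \textup{(ND)}. There exist $\kappa>0$, $\kappa_1,\ldots,\kappa_n\in\{\kappa,16/\kappa\}$, $\lambda,\nu\in\R$ and a real-analytic function $\LZ:\LX_n\to(0,\infty)$ with the following properties.
\begin{itemize}
\item For each $j$, let $\bX_t$ be the configuration obtained by growing $\eta^j$ alone. Then
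\begin{equation}\label{eq:SDE}
\ud W^j_t=\sqrt{\kappa_j}\,\ud B_t+\kappa_j(\partial_j\log\LZ)(\bX_t)\,\ud t,
\end{equation}
where $B$ is a standard Brownian motion.
\item The function $\LZ$ satisfies the BPZ system and the first Ward identity:
\begin{equation}\label{eq:BPZ}
\LD_j\LZ=\frac{\lambda}{\kappa}\LZ\quad\text{for all }j,\qquad \sum_{j=1}^n\partial_j\LZ=\frac{\nu}{\kappa}\LZ.
\end{equation}
\item If the system is also scale invariant, then $\lambda=\nu=0$ and $\LZ$ is homogeneous.
\end{itemize}
Conversely, every positive solution of~\eqref{eq:BPZ} with $\kappa_j\in\{\kappa,16/\kappa\}$ arises in this way from exactly one local system satisfying the three axioms.
\end{theorem}

We prove Theorem~\ref{thm:chordal} in Sections~\ref{sec:steer}--\ref{sec:pf}, and its converse part in Appendix~\ref{app:converse}. The new assertion is that the driving functions are diffusions with constant diffusivity and smooth drift. The passage from there to $\LZ$, and the alternative $\kappa_j\in\{\kappa,16/\kappa\}$, are due to Dub\'edat~\cite{Dub07}; see also~\cite{Gra07}. Systems containing both values do occur~\cite[Section~3.2]{Dub07}.

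The $j$th BPZ equation expresses $\partial_j^2\LZ$ through derivatives of lower order. As in~\cite[Lemma~2.4]{CHW26}, a solution is therefore determined by $2^n$ derivatives at one point. So the systems satisfying the three axioms depend on finitely many real parameters. When the $\kappa_j$ are equal, the solution spaces of~\eqref{eq:BPZ} are those computed in~\cite{CHW26}.

\subsection{Simple curves}
Let $\kappa\in(0,4]$ and $0\le p\le n$, with $n-p$ even. Consider the planar link patterns $\omega$ on $n$ points in which $p$ points are joined to infinity and the others are paired. For each of them, a positive partition function $\LZ_\omega$ is built in~\cite[Proposition~B.3]{CHW26} from multi-chordal and half-watermelon $\SLE_\kappa$. Let $\PP^\omega$ be the corresponding local system.

\begin{corollary}\label{cor:simple}
Suppose a scale-invariant local system of simple curves satisfies \textup{(TI)}, \textup{(DMP)} and \textup{(ND)}. Then there are $\kappa\in(0,4]$, an integer $p$ as above, and constants $c_\omega\ge0$ such that
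\[
\PP_{\bx}=\sum_\omega\frac{c_\omega\LZ_\omega(\bx)}{\LZ(\bx)}\,\PP^\omega_{\bx},\qquad\text{where }\LZ=\sum_\omega c_\omega\LZ_\omega .
\]
\end{corollary}

We prove Corollary~\ref{cor:simple} in Section~\ref{subsec:cor}, by combining Theorem~\ref{thm:chordal} with the basis of~\cite{CHW26}. Its hypotheses make no reference to SLE or to Brownian motion.

\subsection{Radial and dipolar settings}
The three classical Loewner equations have the form $\partial_tg_t=\K(g_t-W_t)$, with the following data.
\[
\begin{array}{c|c|c|c}
&\text{domain}&\K(z)&\varsigma\\ \hline
\text{chordal}&\HH&2/z&0\\
\text{radial}&\HH/2\pi\mathbb Z&\cot(z/2)&1\\
\text{dipolar}&\{0<\operatorname{Im}z<\pi\}&\coth(z/2)&-1
\end{array}
\]
In each case $\K$ is odd, $\K(z)=2/z+O(z)$ near $0$, and $\K'=-\frac12(\K^2+\varsigma)$. In the radial case we add the condition $x_n<x_1+2\pi$ to the definition of $\LX_n$. The axioms and the operators~\eqref{eq:D} make sense without change. In the radial and dipolar cases, the translations are all the conformal automorphisms that fix the distinguished points.

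\begin{theorem}\label{thm:radial}
Fix $n\ge2$ and a radial or dipolar local system satisfying \textup{(TI)}, \textup{(DMP)} and \textup{(ND)}. There exist $\kappa>0$, $\kappa_j\in\{\kappa,16/\kappa\}$, $\lambda,\nu\in\R$ and a positive real-analytic $\LZ$ such that~\eqref{eq:SDE} holds and
\begin{equation}\label{eq:BPZrad}
\LD_j\LZ=\Big(\frac{\lambda}{\kappa}+\varsigma\,\frac{\kappa-\kappa_j}{32}\Big)\LZ\quad\text{for all }j,\qquad \sum_{j=1}^n\partial_j\LZ=\frac{\nu}{\kappa}\LZ.
\end{equation}
\end{theorem}

Theorems~\ref{thm:chordal} and~\ref{thm:radial} are proved together. In the radial case with equal $\kappa_j$, the system~\eqref{eq:BPZrad} is the one solved in~\cite{HW26}. Our method needs the other $n-1$ curves to control all the moduli. It does not cover additional passive marked points or multiply connected domains.

\subsection{Connection probabilities}
Call a bounded, measurable, translation-invariant function $\Pi$ on $\LX_n$ an \emph{observable} if $\Pi(\bx)=\E_{\bx}[\Pi(\bX_{\btau})]$ for every stopping point $\btau$ as in (DMP). The basic example is the probability that conformally invariant Markovian curves, continued to their ends, form a given link pattern.

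\begin{corollary}\label{cor:obs}
In the setting of Theorem~\ref{thm:chordal} or~\ref{thm:radial}, every observable $\Pi$ is real analytic, and $\Pi\LZ$ satisfies the same equations as $\LZ$.
\end{corollary}

\paragraph*{Outline.}
In Section~\ref{sec:steer} we construct the steering. In Section~\ref{sec:semi} we show that the driving functions are It\^o processes with H\"older coefficients. In Section~\ref{sec:pf} we identify the coefficients and prove the results above. Appendix~\ref{app:converse} contains the converse part of Theorem~\ref{thm:chordal}.

\section{Steering the marked points}\label{sec:steer}
In Sections~\ref{sec:steer}--\ref{sec:pf} we fix a local system satisfying (TI), (DMP) and (ND), in any of the three settings. We also fix an index $j$ and a configuration $\bx^*$.

\paragraph*{Local notation.}
We identify configurations that differ by a translation, and normalize $x_j=x_j^*=0$ when convenient. Put
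\[
\|\boldsymbol v\|=\max_{k,\ell}|v_k-v_\ell|,\qquad \B(\rho)=\{\bx:\|\bx-\bx^*\|\le\rho\}.
\]
A statement holds \emph{near $\bx^*$} if it holds uniformly on some $\B(\rho)$. The radius may decrease from one statement to the next, and constants $C$ may depend on it unless we say otherwise.

Fix $d\in(0,1/100)$ such that the points $x_k^*$ are at mutual distance at least $100d$, modulo $2\pi$ in the radial case. We take for $U_k$ the half-disc of radius $10d$ about $x_k^*$. Let $q\in(0,1)$ be a constant for which~\eqref{eq:ND} holds on $\B(d)$. While the configuration is in $\B(d)$, growing one curve moves every other marked point at speed at most a constant $C_0$.

When only $\eta^j$ is grown, we write $\bX_t$ for the configuration and
\[
W_t=W^j_t-x_j,\qquad S_t=\sup_{u\le t}|W_u|,\qquad \sigma_r=\sigma^j_r,\qquad \bar\sigma_r=\sigma_r\wedge r.
\]
Then $\|\bX_t-\bx\|\le S_t+2C_0t$. In particular, the configuration moves by at most $C_1r$ up to time $\bar\sigma_r$, where $C_1=1+2C_0$.

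\begin{proposition}\label{prop:steer}
There exist $\alpha\in(0,1)$, $\rho_0>0$ and $C$ with the following property. For $\rho\le\rho_0$ and $\bx,\by\in\B(\rho)$, there is a stopping point $\btau$ under $\PP_{\bx}$ with $\tau_j=0$ such that, writing $T$ for the capacity of the union of the stopped curves,
\begin{itemize}
\item $\bX_{\btau}\in\B(9\rho)$, $T\le C\rho$, and $|g_{\btau}(z)-z|\le CT$ for $|z|<5d$;
\item the target $\by$ is hit exactly with high probability:
\begin{equation}\label{eq:steer}
\PP_{\bx}[\bX_{\btau}\ne\by]+\rho^{-1}\E_{\bx}[T]\le C\big(\|\bx-\by\|/\rho\big)^\alpha .
\end{equation}
\end{itemize}
The constant $C$ does not depend on $\rho$.
\end{proposition}

We prove Proposition~\ref{prop:steer} in Section~\ref{subsec:steer}. Its effect on $\eta^j$ is described in Section~\ref{subsec:coord}.

\subsection{Proof of Proposition~\ref{prop:steer}}\label{subsec:steer}
\begin{proof}
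Choose $\alpha\in(0,1)$, and then $\epsilon\le\min(1/2,1/(4C_0))$, such that
\begin{equation}\label{eq:alpha}
(1-q)4^\alpha\le1-q/2,\qquad n(4C_0\epsilon)^\alpha\le q/4 .
\end{equation}
Take $\rho_0$ so small that $9\rho_0\le d$ and~\eqref{eq:ND} holds with this $\epsilon$ for $r\le2\rho_0$. For the current configuration $\bX$ and $k\ne j$, define the error
\[
\Delta_k=(X^k-X^j)-(y_k-y_j).
\]

\emph{One step.} At the start of step $i\ge0$, let
\[
D_i=\max_{k\ne j}|\Delta_k|,\qquad V_i=\sum_{k\ne j}|\Delta_k|^\alpha,\qquad N_i=V_i+\frac q4\sum_{\ell<i}D_\ell^\alpha .
\]
We stop for good if $D_i=0$ or $N_i\ge\rho^\alpha$. Otherwise $D_i<\rho$, and we let $k$ be the first index with $|\Delta_k|=D_i$. In the current uniformized domain, we grow the $k$th curve until $\Delta_k=0$, or its driving function has moved by $2D_i$, or it has capacity $2\epsilon D_i$, whichever happens first.

During this step, each other marked point moves by at most $2C_0\epsilon D_i\le D_i/2$. Hence $|\Delta_k|\le4D_i$ throughout, and every other error changes by at most $4C_0\epsilon D_i\le D_i$. By (DMP) and~\eqref{eq:ND} with $r=2D_i$, with conditional probability at least $q$ the driving function moves by $2D_i$ in the direction opposite to $\Delta_k$, before doing so in the other direction and within the allowed time. In that case $\Delta_k$ passes through zero, so the step ends with $\Delta_k=0$. By subadditivity of $v\mapsto v^\alpha$ and~\eqref{eq:alpha},
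\[
\E[V_{i+1}\mid\text{steps before }i]\le V_i-D_i^\alpha+(1-q)4^\alpha D_i^\alpha+n(4C_0\epsilon)^\alpha D_i^\alpha\le V_i-\frac q4D_i^\alpha .
\]
Thus $(N_i)$, frozen when we stop, is a nonnegative supermartingale with $N_0\le n\|\bx-\by\|^\alpha$.

\emph{All steps.} Step $i$ uses capacity at most $D_i\le\rho^{1-\alpha}D_i^\alpha$. Summing over the steps that are performed, we have $\sum_iD_i^\alpha\le(4/q+1)\rho^\alpha$ surely, and $\E\sum_iD_i^\alpha\le4N_0/q$. This gives $T\le C\rho$ and the bound on $\E[T]$. All errors stay below $4\rho$, so the configuration stays in $\B(9\rho)$.

The union of the curves is generated by the Loewner equation, run for time $T\le C\rho$ with a driving point that stays within $C\rho$ of $\{x_k^*:k\ne j\}$. If $\rho_0$ is small, a point at distance at least $d$ from this set is therefore never swallowed, and it moves by at most $CT$. This proves the bound on $g_{\btau}$. It also shows that no curve reaches the boundary of its neighborhood, which justifies the use of (DMP).

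The end of each step is a stopping point. Let $\btau$ be their increasing limit, which is again a stopping point. With probability at least $1-N_0/\rho^\alpha$, the supermartingale never reaches $\rho^\alpha$. On that event $D_i\to0$, and $\bX_{\btau}=\by$ by continuity of $\bt\mapsto\bX_{\bt}$.
\end{proof}

\subsection{Change of coordinates}\label{subsec:coord}
Let $\phi$ be a conformal map near $0$, real on the real line, with $\phi(0)=0$. Let $\eta$ be a Loewner curve from $0$ with maps $g_t$ and driving function $W$. Denote by $\tilde g_s$ and $\tilde W$ those of $\phi(\eta)$, and by $s(t)$ the capacity of $\phi(\eta[0,t])$. The map $\phi_t=\tilde g_{s(t)}\circ\phi\circ g_t^{-1}$ extends analytically across the real line. The standard formulas~\cite[Section~4.6]{Law05} are
\begin{gather}
\tilde W_{s(t)}=\phi_t(W_t),\qquad s'(t)=\phi_t'(W_t)^2,\qquad (\partial_t\phi_t)(W_t)=-3\phi_t''(W_t),\label{eq:std}\\
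\partial_t\phi_t(z)=\phi_t'(W_t)^2\,\K\big(\phi_t(z)-\phi_t(W_t)\big)-\phi_t'(z)\,\K(z-W_t).\label{eq:flow}
\end{gather}
They hold for all three kernels, because $\K(z)=2/z+O(z)$.

\begin{lemma}\label{lem:coord}
There exist $\delta,\chi_0>0$ and $C$ such that the following holds. Suppose $|\phi(z)-z|\le\chi\le\chi_0$ for $|z|<5d$, and put $a=\phi'(0)$. Then $|a-1|\le C\chi$ and, for $t\le\bar\sigma_\delta$,
\begin{gather}
|\tilde W_{s(t)}-aW_t|\le C\chi\,(S_t^2+t),\qquad |s'(t)-a^2|\le C\chi\,(S_t+t),\label{eq:fine}\\
|\tilde W_{s(t)}-W_t|\le\tfrac14(|W_t|+t),\qquad |s'(t)-1|\le\tfrac14,\qquad |a^2-1|\le\tfrac14 .\label{eq:coarse}
\end{gather}
\end{lemma}

\begin{proof}
Up to time $\bar\sigma_\delta$, both hulls have diameter $O(\sqrt\delta)$. For small $\delta$ and $\chi_0$, we therefore have $|W_t|,|\tilde W_{s(t)}|\le d$, and both $g_t$ and $\tilde g_{s(t)}\circ\phi$ move the points of $\Gamma=\{|z|=4d\}$ by less than $d$. By Schwarz reflection, $\phi_t$ is analytic inside $g_t(\Gamma)$, a region containing $\{|z|<3d\}$.

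Let $e(t)=\max_\Gamma|\tilde g_{s(t)}\circ\phi-g_t|\le2d$. The maximum principle gives $|\phi_t(z)-z|\le e(t)$ for $|z|<3d$. By Cauchy's estimate and~\eqref{eq:std},
\[
|\tilde W_{s(t)}-W_t|+|s'(t)-1|\le Ce(t).
\]
Subtract the two Loewner equations on $\Gamma$, where the arguments of $\K$ have modulus in $[2d,6d]$. We get $e(t)\le\chi+C\int_0^te(u)\,\ud u$, and hence $e(t)\le C\chi$.

For small $\chi_0$, the right side of~\eqref{eq:flow} is then $O(\chi)$ on $\{|z|=2d\}$. Being analytic, it is $O(\chi)$ inside this circle too. Thus, for $|z|\le d$,
\[
|\phi_t(z)-\phi(z)|+|\phi_t'(z)-\phi'(z)|\le C\chi t,\qquad |\phi'(z)-1|+|\phi''(z)|\le C\chi .
\]
Taylor's formula at $0$ gives~\eqref{eq:fine}, and it gives~\eqref{eq:coarse} after decreasing $\chi_0$.
\end{proof}

We fix $\delta\le 1$ as in Lemma~\ref{lem:coord}, with $C_1\delta\le d/2$. We decrease $\rho_0$ so that, for $\btau$ as in Proposition~\ref{prop:steer}, the lemma applies to
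\[
\phi=g_{\btau}-g_{\btau}(0),\qquad \eta=\eta^j,\qquad \chi=CT .
\]
By (DMP) and (TI),
\begin{equation}\label{eq:cond}
\text{given $\LF_{\btau}$, the process $\tilde W$ has the law of $W$ under $\PP_{\bX_{\btau}}$.}
\end{equation}

\section{The driving functions are It\^o processes}\label{sec:semi}
The goal of this section is the following statement.

\begin{proposition}\label{prop:ito}
There are translation-invariant, locally H\"older functions $b_j$ and $A_j$ on $\LX_n$ such that, under every $\PP_{\bx}$, the process $W_t-\int_0^tb_j(\bX_u)\,\ud u$ is a local martingale with quadratic variation $\int_0^tA_j(\bX_u)\,\ud u$.
\end{proposition}

Let $\ee_\mu$ be an independent exponential time of rate $\mu$, and put $\hat W_t=W_{t\wedge\bar\sigma_\delta}$ and $\hat S_t=S_{t\wedge\bar\sigma_\delta}$. We will obtain $b_j$ and $A_j$ as the limits, when $\mu\to\infty$, of
\begin{equation}\label{eq:u}
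u_m(\bx,\mu)=\mu\,\E_{\bx}\big[\hat W_{\ee_\mu}^{\,m}\big],\qquad m=1,2 .
\end{equation}
Constants never depend on $\mu$. We write $\nl$ for a quantity that is $O(\mu^{-N})$ for every $N$, uniformly near $\bx^*$.

\paragraph*{Organization.}
In Section~\ref{subsec:apriori} we show that $W$ is polynomially small at small times. In Section~\ref{subsec:holder} we estimate the dependence of $u_m$ on $\mu$ and on $\bx$. In Section~\ref{subsec:boot} we iterate these estimates.

\subsection{A priori bound}\label{subsec:apriori}
\begin{lemma}\label{lem:apriori}
There is $M\ge2$ such that $\PP_{\bx}[\sigma_r>r^M]\ge1/4$ near $\bx^*$, for all small $r$.
\end{lemma}

\begin{proof}
First, we transfer bounds between configurations. By Proposition~\ref{prop:steer} with $\rho=\rho_0$, there is $\rho'>0$ such that steering from any $\bx\in\B(\rho')$ to any $\by\in\B(\rho')$ succeeds with probability at least $1/2$. Let $t\le r\le\delta/2$. If $|W_u|=2r$ at a first time $u\le t/2$, then~\eqref{eq:coarse} gives $s(u)\le t$ and $|\tilde W_{s(u)}|\ge r$. By~\eqref{eq:cond},
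\begin{equation}\label{eq:harnack}
\PP_{\bx}[\sigma_{2r}>t/2]\ge\tfrac12\,\PP_{\by}[\sigma_r>t],\qquad\text{for }\bx,\by\in\B(\rho').
\end{equation}

Second, we find one good configuration at each scale. Fix a small $r_0$ such that $10C_1r_0\le\rho'$ and~\eqref{eq:ND} holds with $\epsilon=1$ for $r\le r_0$. Let $r\le r_0/2$, and cut time into consecutive steps, each ending when $W$ has moved by $r$ or time $r$ has passed. A step begun before $\bar\sigma_{2r}$ starts within $2C_1r$ of $\bx$. Each step has increment $+r$ with conditional probability at least $q$, and four such steps in a row force $|W|$ to reach $2r$. The expected number of steps begun before $\bar\sigma_{2r}$ is thus at most $\Lambda=4q^{-4}$, and
\[
\E_{\bx}[\bar\sigma_{2r}]\le\Lambda\sup\big\{\E_{\by}[\bar\sigma_r]:\|\by-\bx\|\le2C_1r\big\}.
\]
Iterating from $\bx^*$, we find for $r=2^{-i}r_0$ a configuration $\bz\in\B(2C_1r_0)$ with
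\[
\E_{\bz}[\bar\sigma_r]\ge\tfrac12\Lambda^{-i}\,\E_{\bx^*}[\bar\sigma_{r_0}].
\]
The last expectation is positive because $W$ is continuous. Fix $N>\log_2\Lambda$. For large $i$ we then have $\E_{\bz}[\bar\sigma_r]>2r^N$.

Finally, suppose $\PP_{\by}[\sigma_{2r}>r^N]\le1/2$ for all $\by\in\B(\rho')$. The Markov property at the multiples of $r^N$ gives $\PP_{\bz}[\bar\sigma_r>\ell r^N]\le2^{-\ell}$, so $\E_{\bz}[\bar\sigma_r]\le2r^N$, a contradiction. Hence the probability exceeds $1/2$ for some $\by\in\B(\rho')$. By~\eqref{eq:harnack}, $\PP_{\bx}[\sigma_{4r}>r^N/2]\ge1/4$ for all $\bx\in\B(\rho')$. Monotonicity in $r$ gives the lemma with $M=N+1$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\beta,L>0$. Suppose $\PP_{\bx}[\hat S_{\ee_\mu}\ge L\mu^{-\beta}]\le7/8$ near $\bx^*$, for all large $\mu$. Then, on one neighborhood of $\bx^*$, we have $\E_{\bx}[\hat S_{\ee_\mu}^{\,m}]\le C_m\mu^{-m\beta}$ for every $m\ge1$ and all large $\mu$.
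\end{lemma}

\begin{proof}
Put $r=L\mu^{-\beta}$. Choose $\delta'\le\delta$ so that, for $\bx$ near $\bx^*$, the configuration stays up to time $\bar\sigma_{\delta'}$ in the set where the hypothesis holds. Apply the strong Markov property at $\sigma_r,\sigma_{2r},\ldots$ and use that $\ee_\mu$ is memoryless. For integers $\ell\le\delta'/r$, this gives
\[
\PP_{\bx}[\hat S_{\ee_\mu}\ge\ell r]\le(7/8)^\ell+\exp(-\mu\delta').
\]
Since $\hat S\le\delta$, the moment bounds follow.
\end{proof}

Set $\theta=1/M$. As $\PP[\ee_\mu\le1/\mu]\ge1/2$, Lemma~\ref{lem:apriori} gives the hypothesis of Lemma~\ref{lem:tail} with $\beta=\theta$ and $L=1$. Thus, on one neighborhood of $\bx^*$,
\begin{equation}\label{eq:mom}
\E_{\bx}[\hat S_{\ee_\mu}^{\,m}]\le C_m\mu^{-m\theta},\qquad \PP_{\bx}[\bar\sigma_{\delta'}\le\ee_\mu]=\nl\quad\text{for each fixed }\delta'\in(0,\delta].
\end{equation}
By the Markov property, the second bound also holds for a sum of two independent exponential times with rates comparable to $\mu$. Up to such times, we may therefore assume that the configuration stays in any prescribed small neighborhood of its starting point. For the same reason, we may ignore the stopping at $\bar\sigma_\delta$ when applying the Markov property. In both cases the error is $\nl$.

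\subsection{Dependence on the scale and on the configuration}\label{subsec:holder}
\begin{lemma}\label{lem:res}
Fix a small $\delta'>0$. Let $\mu/2\le\mu'\le\mu$ and write $\ee=\ee_{\mu'}$. Near $\bx^*$, for $m=1,2$,
\begin{multline}\label{eq:res}
u_m(\bx,\mu')-u_m(\bx,\mu)\\
=\Big(1-\frac{\mu'}{\mu}\Big)\E_{\bx}\Big[u_m(\bX_{\ee},\mu)-u_m(\bx,\mu)+2(m-1)W_{\ee}\,u_1(\bX_{\ee},\mu);\ \ee<\bar\sigma_{\delta'}\Big]+\nl .
\end{multline}
\end{lemma}

\begin{proof}
Comparing Laplace transforms, $\ee_{\mu'}$ has the law of $\ee_\mu$ with probability $\mu'/\mu$, and that of an independent sum $\ee+\ee_\mu$ with the remaining probability. By the Markov property at time $\ee$,
\[
\E_{\bx}[\hat W^{\,m}_{\ee+\ee_\mu}]=\frac{u_m(\bx,\mu')}{\mu'}+\frac1\mu\E_{\bx}\big[u_m(\bX_{\ee},\mu)+2(m-1)W_{\ee}\,u_1(\bX_{\ee},\mu);\ \ee<\bar\sigma_{\delta'}\big]+\nl .
\]
Substitute this into
\[
\frac{u_m(\bx,\mu')}{\mu'}=\frac{\mu'}{\mu}\cdot\frac{u_m(\bx,\mu)}{\mu}+\Big(1-\frac{\mu'}{\mu}\Big)\E_{\bx}[\hat W^{\,m}_{\ee+\ee_\mu}]
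\]
and rearrange.
\end{proof}

For $\gamma\ge0$, we say that $\mathrm H(\gamma)$ holds if
\[
|u_1(\bx,\mu)|+u_2(\bx,\mu)\le C\mu^\gamma\qquad\text{near }\bx^*,\text{ for all large }\mu .
\]
By~\eqref{eq:mom}, $\mathrm H(1-\theta)$ holds. The next lemma is the main estimate. It bounds the H\"older seminorm of $u_m$ by the same power of $\mu$ as its size.

\begin{lemma}\label{lem:holder}
Suppose $\mathrm H(\gamma)$ holds for some $\gamma\in[0,1-\theta]$. Then, for $\bx,\by$ near $\bx^*$ and $m=1,2$,
\begin{equation}\label{eq:holder}
|u_m(\bx,\mu)-u_m(\by,\mu)|\le C\mu^\gamma\|\bx-\by\|^\alpha+\nl .
\end{equation}
\end{lemma}

\begin{proof}
First, we control the running maximum by Ottaviani's argument. Put $r=L\mu^{(\gamma-1)/2}$. For large $L$, Chebyshev's inequality gives $\PP_{\bx}[|\hat W_{\ee_\mu}|\ge r]\le1/8$ near $\bx^*$. If $\hat S_{\ee_\mu}\ge2r$ and the increment between $\sigma_{2r}$ and $\ee_\mu$ is less than $r$ in absolute value, then $|\hat W_{\ee_\mu}|\ge r$. By the strong Markov property and memorylessness,
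\[
\tfrac78\,\PP_{\bx}[\hat S_{\ee_\mu}\ge2r]\le\tfrac18+\nl .
\]
Lemma~\ref{lem:tail} with $\beta=(1-\gamma)/2$ now gives, near $\bx^*$,
\begin{equation}\label{eq:max}
\E_{\bx}[\hat S^{\,2}_{\ee_\mu}]\le C\mu^{\gamma-1}.
\end{equation}
Moreover, $\mathrm H(\gamma)$ and~\eqref{eq:res} give, near $\bx^*$ and for $a>0$ with $|a^2-1|\le1/4$,
\begin{equation}\label{eq:mudep}
|a^{2-m}u_m(\bx,\mu/a^2)-u_m(\bx,\mu)|\le C|a-1|\mu^\gamma+\nl .
\end{equation}
Fix $\rho\le\rho_0$ so that $\mathrm H(\gamma)$, \eqref{eq:mom}, \eqref{eq:max} and~\eqref{eq:mudep} hold on $\B(9\rho)$.

\medbreak
Second, we compare $W$ with $\tilde W$. Let $\bx,\by\in\B(\rho)$, steer from $\bx$ towards $\by$, and use the notation of Section~\ref{subsec:coord}. Put $t_*=\bar\sigma_{\delta/2}$. By~\eqref{eq:coarse}, the time $s(t_*)$ lies between the times $\bar\sigma_{\delta/4}$ and $\bar\sigma_\delta$ of the process $\tilde W$. Note that $a$ and $T$ are $\LF_{\btau}$-measurable. Using~\eqref{eq:cond}, \eqref{eq:mom} and the substitution $s=s(t)$, we obtain
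\begin{align}
\mu^{-1}u_m(\bx,\mu)&=\E\int_0^{t_*}\mu\exp(-\mu t)\,W_t^m\,\ud t+\nl,\label{eq:I1}\\
\mu^{-1}\E\big[a^{2-m}u_m(\bX_{\btau},\mu/a^2)\big]&=\E\int_0^{t_*}\mu\exp\Big(-\frac{\mu s(t)}{a^2}\Big)\Big(\frac{\tilde W_{s(t)}}{a}\Big)^m\frac{s'(t)}{a^2}\,\ud t+\nl .\label{eq:I2}
\end{align}
Let $\tilde S_s=\sup_{v\le s}|\tilde W_v|$ and $R_t=\tilde S_{s(t)}+\sqrt{s(t)}$. By~\eqref{eq:coarse}, for $t\le t_*$ we have $S_t+\sqrt t\le CR_t\le C'$ and $s(t)/a^2\ge t/2$. By~\eqref{eq:fine},
\[
\frac{\tilde W_{s(t)}}a=W_t+O(TR_t^2),\qquad \frac{s'(t)}{a^2}=1+O(TR_t),\qquad \frac{s(t)}{a^2}=t\big(1+O(TR_t)\big).
\]
Since $|W_t|\le CR_t$ and $m\ge1$, the integrands in~\eqref{eq:I1} and~\eqref{eq:I2} differ by at most
\[
CT\mu(1+\mu t)\exp(-\mu t/2)R_t^2\le CT\mu\exp(-\mu s(t)/4)\big(\tilde S_{s(t)}^2+s(t)\big)s'(t).
\]
By~\eqref{eq:cond} and~\eqref{eq:max}, the integral of the right side has conditional expectation at most $CT\mu^{\gamma-1}$ given $\LF_{\btau}$. Together with~\eqref{eq:mudep} and $|a-1|\le CT$, this yields
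\[
\big|u_m(\bx,\mu)-\E[u_m(\bX_{\btau},\mu)]\big|\le C\mu^\gamma\,\E[T]+\nl .
\]

\medbreak
Finally, $\mathrm H(\gamma)$ gives $|\E[u_m(\bX_{\btau},\mu)]-u_m(\by,\mu)|\le C\mu^\gamma\,\PP[\bX_{\btau}\ne\by]$. The estimate~\eqref{eq:steer} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ito}}\label{subsec:boot}
\begin{proof}
Suppose $\mathrm H(\gamma)$ holds with $\gamma\in[0,1-\theta]$. Apply~\eqref{eq:res} with $\mu'=\mu/2$, with $\delta'$ so small that the configuration stays where~\eqref{eq:holder} is valid. We have $\|\bX_{\ee}-\bx\|\le S_{\ee}+2C_0\ee$. By~\eqref{eq:holder}, \eqref{eq:mom} and Jensen's inequality,
\begin{equation}\label{eq:step}
|u_m(\bx,\mu)-u_m(\bx,\mu/2)|\le C\mu^{\gamma-\alpha\theta}+C\mu^{\gamma-\theta}\le C\mu^{\gamma-\alpha\theta}\qquad\text{near }\bx^*.
\end{equation}
Sum this over $\mu,\mu/2,\mu/4,\ldots$ down to a fixed large rate. We obtain $\mathrm H(\gamma')$ with
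\[
\gamma'=\max(\gamma-\alpha\theta/2,\,0).
\]
The constants $\alpha$ and $\theta$ do not change in this iteration. Starting from $\mathrm H(1-\theta)$, we thus reach $\mathrm H(0)$ after finitely many rounds, and the neighborhood shrinks only finitely many times.

By~\eqref{eq:step} with $\gamma=0$, the functions $u_1(\cdot,2^i)$ and $u_2(\cdot,2^i)$ converge uniformly near $\bx^*$. Call the limits $b_j$ and $A_j$. They are translation invariant, and $\alpha$-H\"older by~\eqref{eq:holder}.

\medbreak
Next, we identify the martingales. Take $\bx$ near $\bx^*$ and $\zeta=\bar\sigma_{\delta'}$, with $\delta'<\delta$ so small that the configuration stays in the set of uniform convergence. For $m=1,2$, put
\[
Y_t=\hat W_t^{\,m},\qquad \bar Y_t=\int_0^\infty\mu\exp(-\mu v)\,Y_{t+v}\,\ud v .
\]
Pathwise, $\bar Y'=\mu(\bar Y-Y)$. On $\{t<\zeta\}$, the Markov property gives
\[
\E\big[\mu(\bar Y_t-Y_t)\mid\eta^j[0,t]\big]=u_m(\bX_t,\mu)+2(m-1)W_t\,u_1(\bX_t,\mu)+\nl .
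\]
Hence, for $t_1<t_2$ and any event $G$ determined by $\eta^j[0,t_1]$,
\[
\E\big[\bar Y_{t_2\wedge\zeta}-\bar Y_{t_1\wedge\zeta};\,G\big]=\E\Big[\int_{t_1\wedge\zeta}^{t_2\wedge\zeta}\big(u_m(\bX_t,\mu)+2(m-1)W_t\,u_1(\bX_t,\mu)\big)\ud t;\,G\Big]+\nl .
\]
Let $\mu=2^i\to\infty$. Since $Y$ is bounded and continuous, $\bar Y\to Y$ boundedly. We conclude that
\[
W_t-\int_0^tb_j(\bX_u)\,\ud u\qquad\text{and}\qquad W_t^2-\int_0^t\big(A_j(\bX_u)+2W_u\,b_j(\bX_u)\big)\ud u,
\]
stopped at $\zeta$, are martingales. It\^o's formula then gives $\ud\langle W\rangle_t=A_j(\bX_t)\,\ud t$.

The values $b_j(\bx)$ and $A_j(\bx)$ are the derivatives at $t=0$ of $\E_{\bx}[W_{t\wedge\zeta}]$ and $\E_{\bx}[W_{t\wedge\zeta}^2]$. They are thus independent of $\bx^*$ and define functions on all of $\LX_n$. The strong Markov property and the continuity of $\bX_t$ extend the conclusion up to the exit time of any $U_j$.
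\end{proof}

\section{The partition function}\label{sec:pf}
We show in Section~\ref{subsec:smooth} that $A_j$ is constant and $b_j$ is smooth. We then construct $\LZ$ in Section~\ref{subsec:BPZ} and prove the corollaries in Section~\ref{subsec:cor}.

\subsection{Constant diffusivity and smooth drift}\label{subsec:smooth}
Let $\btau$ be a stopping point with $\tau_j=0$ such that Lemma~\ref{lem:coord} applies to $\phi=g_{\btau}-g_{\btau}(0)$. Then~\eqref{eq:cond} holds. Write $\tilde\bX$ for the configuration process associated with $\tilde W$, so that $\tilde\bX_0=\bX_{\btau}$. By Proposition~\ref{prop:ito}, the process $\tilde W_{s(t)}$ is a semimartingale in the filtration generated by $\LF_{\btau}$ and $\eta^j[0,t]$. So is $W_t=\phi_t^{-1}(\tilde W_{s(t)})$, because $\phi_t$ is adapted, $C^1$ in $t$ and analytic in $z$. By It\^o's formula and~\eqref{eq:std},
\begin{equation}\label{eq:itophi}
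\ud\tilde W_{s(t)}=\phi_t'(W_t)\,\ud W_t+\tfrac12\phi_t''(W_t)\,\ud\langle W\rangle_t-3\phi_t''(W_t)\,\ud t .
\end{equation}

\begin{lemma}\label{lem:const}
The function $A_j$ is a constant $\kappa_j>0$.
\end{lemma}

\begin{proof}
Comparing quadratic variations in~\eqref{eq:itophi} gives $\ud\langle W\rangle_t=A_j(\tilde\bX_{s(t)})\,\ud t$. Quadratic variation does not depend on the filtration, so this also equals $A_j(\bX_t)\,\ud t$. Letting $t\to0$, we find $A_j(\bx)=A_j(\bX_{\btau})$ almost surely. For $\bx,\by$ near $\bx^*$, steering gives $\bX_{\btau}=\by$ with positive probability. Thus $A_j$ is locally constant, hence constant. If it were zero, $W$ would have locally bounded speed, contrary to (ND).
\end{proof}

By L\'evy's characterization, $\ud W_t=\sqrt{\kappa_j}\,\ud B_t+b_j(\bX_t)\,\ud t$. This holds for every index. Growing $\eta^k$ alone thus gives a diffusion $\bX^{(k)}$ with generator
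\[
\LL_k=\frac{\kappa_k}2\partial_k^2+b_k\partial_k+\sum_{\ell\ne k}\K(x_\ell-x_k)\partial_\ell .
\]
Let $\zeta_k=\sigma^k_{\delta'}\wedge\delta'$. For a continuous function $v$, we say that $\LL_kv=f$ \emph{in the mean} if, for every $\bx$ and all small $\delta'$,
\[
\lim_{t\to0}\frac1t\Big(\E_{\bx}\big[v(\bX^{(k)}_{t\wedge\zeta_k})\big]-v(\bx)\Big)=f(\bx).
\]

\begin{lemma}\label{lem:drift}
For $k\ne j$, we have in the mean
\begin{equation}\label{eq:drift}
\LL_kb_j=-\K'(x_j-x_k)\,b_j-\kappa_jh_j\,\K''(x_j-x_k).
\end{equation}
\end{lemma}

\begin{proof}
Take $\bx=\bx^*$. Let $\btau$ have $k$th coordinate $t\wedge\zeta_k$, with $t$ small, and all other coordinates zero. By~\eqref{eq:itophi} and $3-\kappa_j/2=\kappa_jh_j$, the drift of $W$ at time $v$ in the enlarged filtration is
\[
\phi_v'(W_v)\,b_j(\tilde\bX_{s(v)})+\kappa_jh_j\,\frac{\phi_v''(W_v)}{\phi_v'(W_v)} .
\]
In its own filtration the drift is $b_j(\bX_v)$. Both are bounded and continuous up to $\bar\sigma_\delta$. Computing the derivative of $\E[\hat W_v]$ at $v=0$ in the two ways gives
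\[
b_j(\bx)=\E_{\bx}\Big[g_{\btau}'(x_j)\,b_j(\bX_{\btau})+\kappa_jh_j\,\frac{g_{\btau}''(x_j)}{g_{\btau}'(x_j)}\Big].
\]
By the Loewner equation, $g_{\btau}'(x_j)=1+t\K'(x_j-x_k)+o(t)$ and $g_{\btau}''(x_j)=t\K''(x_j-x_k)+o(t)$ in $L^1$ as $t\to0$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $v$ and $f_k$, for $k\ne j$, be translation invariant, with $v$ continuous and $f_k$ locally H\"older. If $\LL_kv=f_k$ in the mean for all $k\ne j$, then $v$ is $C^2$ with locally H\"older second derivatives, and these equations hold classically.
\end{lemma}

\begin{proof}
Put $\mathcal A=\sum_{k\ne j}\LL_k$ and $f=\sum_{k\ne j}f_k$. In the coordinates $z_k=x_k-x_j$, the operator $\mathcal A$ has principal part $\sum_{k\ne j}\frac{\kappa_k}2\partial_{z_k}^2$, H\"older coefficients and no term of order zero. On a small ball, the Dirichlet problem $\mathcal Aw=f$ with boundary values $v$ has a solution. It is continuous up to the boundary and has locally H\"older second derivatives inside~\cite[Theorem~6.13]{GT01}.

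Fix $k_0\ne j$, and choose $L$ so large that $\psi=\exp(Lz_{k_0})$ satisfies $\mathcal A\psi>0$ on the ball. If $v-w$ is positive somewhere, then $v-w+\epsilon\psi$ has an interior maximum for small $\epsilon>0$. At that point, the hypothesis and It\^o's formula give $f_k\le\LL_k(w-\epsilon\psi)$ for each $k\ne j$. Summing, we get $f\le f-\epsilon\mathcal A\psi$, a contradiction. Thus $v\le w$, and in the same way $v\ge w$. So $v=w$, and It\^o's formula gives $\LL_kv=f_k$ classically.
\end{proof}

By Lemmas~\ref{lem:drift} and~\ref{lem:reg}, each $b_j$ solves~\eqref{eq:drift} classically. The sum of these equations over $k\ne j$ is elliptic, and its coefficients are as regular as $b_1,\ldots,b_n$. Interior regularity~\cite[Theorem~6.17]{GT01} and induction show that all $b_j$ are $C^\infty$. This establishes (MARG).

\subsection{Proof of Theorems~\ref{thm:chordal} and~\ref{thm:radial}}\label{subsec:BPZ}
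The remaining computation follows~\cite{Dub07}. We include it because we need unequal parameters and all three kernels.

\begin{lemma}\label{lem:comm}
For $j\ne k$, we have $[\LL_j,\LL_k]=2\K'(x_j-x_k)(\LL_j-\LL_k)$.
\end{lemma}

\begin{proof}
Let $\bX_{s,t}$ be the configuration obtained from $\eta^j[0,s]$ and $\eta^k[0,t]$. Let $c_j(s,t)$ and $c_k(s,t)$ be the derivatives in $s$ and $t$ of the capacity of their union. They are continuous and equal $1$ at the origin. By~\eqref{eq:std} and the Loewner equation, $\partial_tc_j=2\K'(X^j-X^k)c_jc_k$.

Let $f$ be smooth, and put $\bar s=s\wedge\zeta_j$ and $\bar t=t\wedge\zeta_k$. Apply It\^o's formula first to $\eta^j$ given $\eta^k$, and then to $\eta^k$ given $\eta^j[0,u]$:
\begin{align*}
\E\big[f(\bX_{\bar s,\bar t})-f(\bX_{0,\bar t})-f(\bX_{\bar s,0})+f(\bx)\big]
&=\E\int_0^{\bar s}\big(c_j(u,\bar t)\,\LL_jf(\bX_{u,\bar t})-\LL_jf(\bX_{u,0})\big)\ud u\\
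&=\E\int_0^{\bar s}\!\!\int_0^{\bar t}c_jc_k\,\big(\LL_k\LL_jf+2\K'(X^j-X^k)\LL_jf\big)(\bX_{u,v})\,\ud v\,\ud u .
\end{align*}
The left side is symmetric in the two curves. Divide by $st$, let $s,t\to0$, and use that $\K'$ is even.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:chordal} and~\ref{thm:radial}, direct part]
The coefficient of $\partial_j\partial_k$ in Lemma~\ref{lem:comm} gives $\kappa_j\partial_jb_k=\kappa_k\partial_kb_j$. Since $\LX_n$ is convex, there is a smooth $\LZ>0$ with $b_j=\kappa_j\partial_j\log\LZ$ for all $j$. This proves~\eqref{eq:SDE}. The drifts are translation invariant, so $\sum_j\partial_j\log\LZ$ has zero gradient and is constant.

After division by $\kappa_j$, Eq.~\eqref{eq:drift} reads $\partial_j(\LD_k\LZ/\LZ)=0$ for $j\ne k$. The function $\LD_k\LZ/\LZ$ is also translation invariant, so it is a constant $F_k$. The sum of the equations $\LD_k\LZ=F_k\LZ$ is elliptic with analytic coefficients. Hence $\LZ$ is real analytic.

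\medbreak
It remains to relate the constants. As operators, $\LZ^{-1}(\LD_k-F_k)\LZ=\LL_k$. With $x=x_j-x_k$, Lemma~\ref{lem:comm} therefore gives
\[
[\LD_j,\LD_k]=2\K'(x)\,(\LD_j-\LD_k+F_k-F_j).
\]
Apply both sides to the constant function $1$. For $\ell\ne j,k$, the terms containing $h_\ell$ cancel: their equality is the $x_\ell$-derivative of the equality of the coefficients of $\partial_\ell$ in Lemma~\ref{lem:comm}. What remains is
\[
\frac{\kappa_jh_j-\kappa_kh_k}2\,\K'''+(h_j-h_k)\big(\K\K''+2\K'^2\big)=2(F_k-F_j)\,\K',
\]
with all functions evaluated at $x$. From $\K'=-\frac12(\K^2+\varsigma)$, we get $\K'''=-3\K'^2-\varsigma\K'$ and $\K\K''=2\K'^2+\varsigma\K'$. Dividing by $\K'$, we find
\[
\frac34(\kappa_j-\kappa_k)\Big(1-\frac{16}{\kappa_j\kappa_k}\Big)\K'(x)+\varsigma\Big(\frac{\kappa_j-\kappa_k}4+h_j-h_k\Big)=2(F_k-F_j).
\]
Since $\K'$ is not constant, $\kappa_j=\kappa_k$ or $\kappa_j\kappa_k=16$. In both cases $h_j-h_k=-\frac3{16}(\kappa_j-\kappa_k)$, so $F_k-F_j=\varsigma(\kappa_j-\kappa_k)/32$. Setting $\kappa=\kappa_1$ and $\lambda=\kappa F_1$, we obtain~\eqref{eq:BPZ} and~\eqref{eq:BPZrad}.

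\medbreak
Finally, suppose that a chordal system is scale invariant. Then each $b_j$ is homogeneous of degree $-1$, so $\LZ$ is homogeneous. The constants $\LD_j\LZ/\LZ$ and $\sum_j\partial_j\log\LZ$ are then homogeneous of degrees $-2$ and $-1$, so they vanish.
\end{proof}

\subsection{Proof of Corollaries~\ref{cor:simple} and~\ref{cor:obs}}\label{subsec:cor}
\begin{proof}[Proof of Corollary~\ref{cor:simple}]
By~\eqref{eq:SDE} and Girsanov's theorem, a short initial segment of $\eta^j$ has a law equivalent to that of $\SLE_{\kappa_j}$. For $\kappa_j>4$ such a segment is almost surely not simple~\cite{RS05}. Thus $\kappa_j\le4$ for all $j$. As $\kappa_j\in\{\kappa,16/\kappa\}$, all $\kappa_j$ are equal, and we take $\kappa$ to be their common value. Write $h=(6-\kappa)/(2\kappa)$.

The function $\LZ$ is a translation-invariant homogeneous solution with $\lambda=0$. We use three results of~\cite{CHW26}.
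\begin{itemize}
\item By Theorem~1.3 there, such a solution has degree $p(p-1)/\kappa-(n-p)h$ for some $0\le p\le n$ with $n-p$ even.
\item By Proposition~B.3 there, the functions $\LZ_\omega$ with this $p$ form a basis of the solutions of that degree. So $\LZ=\sum_\omega c_\omega\LZ_\omega$.
\item By Lemma~B.5 there, as $x_i$ and $x_{i+1}$ merge, $(x_{i+1}-x_i)^{2h}\LZ_\omega$ tends to zero unless $\{i,i+1\}$ is a link of $\omega$. If it is a link, the limit is the function of the pattern with that link removed.
\end{itemize}
Take these limits along the links of a given $\omega$, innermost first. Applied to $\LZ>0$, they give $c_\omega$ times a positive function, so $c_\omega\ge0$. The formula for $\PP_{\bx}$ follows from the uniqueness in Theorem~\ref{thm:chordal}, because the weight~\eqref{eq:M} below is linear in $\LZ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
For $\bx,\by$ near $\bx^*$, steering gives
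\[
|\Pi(\bx)-\Pi(\by)|\le2\|\Pi\|_\infty\,\PP_{\bx}[\bX_{\btau}\ne\by]\le C\|\bx-\by\|^\alpha .
\]
So $\Pi$ is continuous, and $\LL_k\Pi=0$ in the mean for every $k$. By Lemma~\ref{lem:reg}, applied with each $j$, these equations hold classically. They say that $(\LD_k-F_k)(\Pi\LZ)=0$. The Ward identity follows from the translation invariance of $\Pi$, and analyticity follows from ellipticity.
\end{proof}

\appendix
\section{From partition functions to local systems}\label{app:converse}
We prove the converse part of Theorem~\ref{thm:chordal}. For equal $\kappa_j$, the construction is that of~\cite[Proposition~A.1]{CHW26}. We check that it allows both values, and that it gives our axioms.

\paragraph*{Construction.}
The central charge $\mathfrak c(\kappa)=(6-\kappa)(3\kappa-8)/(2\kappa)$ is unchanged by $\kappa\mapsto16/\kappa$. Let $\LZ>0$ solve~\eqref{eq:BPZ}. Take independent curves $\eta^j$, where $\eta^j$ is an $\SLE_{\kappa_j}$ from $x_j$ to $\infty$ with maps $g^j$. Write $g_{\bt}=g_{\bt,j}\circ g^j_{t_j}$ and set
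\begin{equation}\label{eq:M}
M_{\bt}=\LZ(\bX_{\bt})\prod_{j=1}^ng_{\bt,j}'(W^j_{t_j})^{h_j}\exp\Big(\frac{\mathfrak c(\kappa)}2\,\mathfrak m_{\bt}-\frac\lambda\kappa\,T_{\bt}\Big).
\end{equation}
Here $T_{\bt}$ is the capacity of the union of the curves, and $\mathfrak m_{\bt}$ is the Brownian loop term of~\cite[Lemma~A.4]{CHW26}. It satisfies $\partial_{t_j}\mathfrak m_{\bt}=-\frac13\mathcal Sg_{\bt,j}(W^j_{t_j})$, where $\mathcal S$ is the Schwarzian derivative. It\^o's formula in $t_j$ shows that $\ud M/M$ has drift
\[
g_{\bt,j}'(W^j_{t_j})^2\Big(\frac{\LD_j\LZ}{\LZ}(\bX_{\bt})-\frac\lambda\kappa\Big)+\frac{\mathfrak c(\kappa_j)-\mathfrak c(\kappa)}6\,\mathcal Sg_{\bt,j}(W^j_{t_j})=0 .
\]
So $M$, stopped at the exits from the $U_j$, is a martingale in each variable. As in~\cite[Proposition~A.1]{CHW26}, weighting by $M/M_{\boldsymbol 0}$ defines a local system that satisfies~\eqref{eq:SDE}, (TI), and the Markov property at deterministic $\bt$. Its stopped driving functions have laws that are continuous in $\bx$.

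\paragraph*{The axioms.}
For any system with this continuity, the Markov property at deterministic $\bt$ implies (DMP). Indeed, round each coordinate of a stopping point $\btau$ up to a multiple of $2^{-i}$. The result $\btau^i$ is a stopping point with countably many values, so the Markov property holds at $\btau^i$. As $i\to\infty$, the configuration and the driving functions of the remaining curves converge to those at $\btau$, and the identity passes to the limit.

The drifts are locally bounded, so $r^{-1}(W^j_{r^2t}-x_j)$ converges in law to $\sqrt{\kappa_j}B_t$ as $r\to0$, locally uniformly in $\bx$. The probability in~\eqref{eq:ND} therefore tends to $1/2$, and (ND) holds.

\paragraph*{Uniqueness.}
Eq.~\eqref{eq:SDE} has smooth coefficients, so it determines the law of each curve from every configuration. By (DMP), growing the curves one after another then determines their joint law. \qed

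\end{document}
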